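\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{convention}{Convention}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\CI}{\mathcal I}
\newcommand{\CR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\br}{\operatorname{br}}

\title{On Severi varieties on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the irreducibility of Severi varieties, in all genera, from Hirzebruch surfaces to their blow-ups at any number of points. The points may be in special position or infinitely near, and the sum of the multiplicities may grow linearly with the degree. Hence every smooth rational surface carries an open cone of ample classes all of whose Severi varieties are irreducible. A linear bound is the best possible order, and ampleness alone is not sufficient.
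\end{abstract}

\section{Introduction}

\begin{convention}
The ground field $\KK$ is algebraically closed of characteristic zero, and we enlarge it whenever convenient. Arithmetic genus is denoted by $p_a$. Otherwise genus means geometric genus.
\end{convention}

For a smooth projective surface $X$ and a divisor class $\beta$, let $V^{irr}(X,\beta,g)\subset|\beta|$ be the closure of the locus of irreducible nodal curves of genus $g$. The Severi problem asks whether this variety is irreducible. Harris \cite{H} showed that it is for the plane. Tyomkin \cite{Ty} did so for the Hirzebruch surfaces $\Sigma_n$, that is, for the remaining minimal rational surfaces; see also \cite{Sh}.

Later results concern particular rational surfaces. Testa \cite{Te} treated rational curves on del Pezzo surfaces. Christ, He and Tyomkin \cite{CHT1,CHT2} treated the plane and a large class of toric surfaces in every characteristic. On singular toric surfaces Severi varieties can be reducible \cite{LT}. For plane curves with any number of nodes, Ran \cite{R} allows one further ordinary multiple point, and Kang \cite{Ka} allows three cusps. The criteria of \cite{GLS,Ke} allow many singular points, but they restrict the number of nodes.

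Our aim is a theorem that applies to all rational surfaces and all genera. Let $F$, $L_0$, $L_\infty$ be the fiber and the sections of $\Sigma_n$ with $L_0^2=n=-L_\infty^2$. Throughout, $\nu=\max(n,1)$.

\begin{theorem}\label{main}
Let $\pi:X\to\Sigma_n$ be a sequence of blow-ups whose centers, possibly infinitely near, lie away from $L_\infty$. Let $E_i$ be the total exceptional divisors, and let
$$\beta=\pi^*(dL_0+kF)-\sum m_iE_i,\qquad d,k\ge0,$$
be non-negative on the curves contracted by $\pi$. Put $m=\sum m_i$, and assume that either
\begin{itemize}
\item[(a)] $d\ge3000\nu m$, and in addition $k\ge3000m$ if $n=0$; or
\item[(b)] $k\ge3000\nu m$, and the fibers of $X\to\PP^1$ are reduced.
\end{itemize}
Then for every $g$ the variety $V^{irr}(X,\beta,g)$ is irreducible or empty.
\end{theorem}

The case $m=0$ is the theorem of \cite{Ty}, which we use in the proof.

\begin{corollary}\label{cone}
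(1) Every smooth projective rational surface has a non-empty open cone of ample classes $\beta$ such that $V^{irr}(X,\beta,g)$ is non-empty and irreducible for all $0\le g\le p_a(\beta)$.

(2) If the centers are distinct points, Theorem \ref{main} holds whenever $d+k\ge6000\nu m$.
\end{corollary}

We view curves on $X$ as curves on $\Sigma_n$ with prescribed jets. The proof then has two parts, as in \cite{H,Ty}. Proposition \ref{contain} says that every component of positive genus degenerates to a smaller genus. Proposition \ref{unique} deals with rational curves and the monodromy of their nodes.

The difficulty lies in the first part. On an arbitrary rational surface, a limit curve can have components that move in families of excess dimension, so we cannot classify the limits. Instead we stretch the curve into floors and elevators, following Brugall\'e and Mikhalkin \cite{BM}, and show that only $O(\nu m)$ floors are affected by the jets. A chip-firing argument, in the manner of \cite{Dh,BN}, lets us keep this part of the curve nearly fixed while we deform the rest. The idea of lowering the genus by moving elevators is taken from \cite{CHT1}. We find that either the genus drops or a coordinate function loses a pole. Each lost pole is a base point, and enough base points absorb all the jet conditions.

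Section \ref{ex} shows that some restriction on $\beta$ is needed, even when $\beta$ is ample. It also shows that reducedness cannot be omitted from (b), and that $3000$ cannot be replaced in (a) by a number smaller than $1$. We do not determine the best constant. We expect the following, but have not proved it.

\begin{conjecture}
Let $X$ be any blow-up of $\PP^2$, and let $H$ be the class of a line. The Severi varieties of $dH-\sum m_iE_i$ are irreducible or empty whenever $\sum m_i\le d$.
\end{conjecture}

\section{Preliminaries}

\subsection{Severi varieties on Hirzebruch surfaces}

We need two results from \cite[\S\S2--3]{Ty}.
\begin{itemize}
\item[(T1)] Suppose $-K_X.\beta>3$. An irreducible family of integral curves of genus $g$ in $|\beta|$ has dimension at most $-K_X.\beta+g-1$. If equality holds, the family has no base points, and its general member is nodal and transversal to any given smooth curve.
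\item[(T2)] A non-empty $V^{irr}(\Sigma_n,dL_0+kF,g)$ is irreducible. It contains the union of $d$ general sections and $k$ general fibers, whose nodes can be smoothed independently. In particular, if $g>0$, it contains the Severi variety of genus $g-1$, which is non-empty.
\end{itemize}
We fix a fiber $F_\infty$ and coordinates $(x,y)$ on $\Sigma_n\setminus(L_\infty\cup F_\infty)$ such that $x$ is the ruling. The polar divisors of $x$ and $y$ are $F_\infty$ and $nF_\infty+L_\infty$.

\subsection{Deformation theory}

\subsubsection{Maps with prescribed jets.}

A \emph{jet datum} is a finite collection of pairs $(x_j,y_j)\in(\KK[z]/z^{\ell_j})^2$. Its \emph{length} is $c=\sum\ell_j$. It is \emph{sufficient} if every extension of these pairs to power series is the normalization of a union of reduced plane germs, whose total $\delta$-invariant does not depend on the extension. It is \emph{unramified} if $\ell_j\ge2$ and $x_j'(0)\neq0$ for all $j$. Fix a jet datum and integers $d\ge2$, $k\ge0$.

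\begin{definition}
(1) Let $\CN_g$ be the stack of tuples $(C,A,P,Q,x,y)$ of the following kind.
\begin{itemize}
\item $C$ is an integral nodal curve with $p_a(C)=g$.
\item $A=\sum\ell_ja_j$, where the $a_j$ are distinct smooth points equipped with local coordinates modulo $z^{\ell_j}$.
\item $P=p_1+\dots+p_d$ and $Q=q_1+\dots+q_k$ are sums of ordered smooth points. These points may collide with each other and with $A$.
\item $x\in H^0(\CO(P))$ and $y\in H^0(\CO(nP+Q))$. Near $a_j$ we have $x-x_j\in\CO(P-A)$ and $y-y_j\in\CO(nP+Q-A)$.
\end{itemize}

(2) A point of $\CN_g$ is \emph{admissible} if the marked points are distinct, $x$ and $y$ generate the function field, $\deg x\ge2$, and more than $c$ marked points are poles of $x$ or $y$. Its \emph{type} $\tau$ is the list of pole orders $(\alpha_i,\gamma_i)$ of $(x,y)$ at the $d+k$ points of $P+Q$. Let $\CV_g(\tau)$ be the locus of admissible points of type $\tau$ with $C$ smooth. We write $\CV_g$ for the largest type, where the polar divisors are $P$ and $nP+Q$.

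(3) Let $D_1$, $D_2$ be the polar divisors of $x$, $y$. A point is \emph{regular} if no non-zero pair $\omega_i\in H^0(\omega_C(A-D_i))$ satisfies $\omega_1dx+\omega_2dy=0$.
\end{definition}

Regularity does not depend on $P$ and $Q$. Suppose that at each node of $C$ the two tangent vectors have independent images in the plane. Then $\omega_1$ and $\omega_2$ have no residues at the nodes, so regularity can be checked on the normalization.

Birationality of $(x,y)$ persists in a neighborhood of a point, provided all coefficients of $P-D_1$ are smaller than $\deg x$. Indeed, in any limit cycle in $\PP^1\times\PP^1$ the extra components then have $x$-degree less than $\deg x$, so the image of $C$ occurs exactly once. In particular, admissibility is an open condition.

\begin{lemma}\label{reg}
Every component of $\CN_g$ has dimension at least $N_g=(n+2)d+2k+g-1-c$. At a regular point $\CN_g$ is smooth. Near such a point, the nodes of $C$ can be kept or smoothed, and the points of $P$ and $Q$ can be moved, all independently.
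\end{lemma}

\begin{proof}
The tuples $(C,A,P,Q)$ form a smooth stack of dimension $3g-3+c+d+k$. Over it, $x$ and $y$ solve affine linear problems governed by the cohomology of $\CO(P-A)$ and $\CO(nP+Q-A)$. Adding the two Euler characteristics gives $N_g$.

The obstructions lie in the sum of the two groups $H^1$. Regluing $C$ at a general point by a meromorphic vector field $\xi$ changes the obstruction by the class of $(\xi x,\xi y)$. At a regular point these classes span, by Serre duality. So any deformation of $(C,A,P,Q)$ can be corrected by such regluings.
\end{proof}

\begin{lemma}\label{dim}
Each component of $\CV_g(\tau)$ is generically regular and has dimension $\sum(\alpha_i+\gamma_i+1)+g-1-c$. Its image curves form a family of dimension at least $e+g-1-2c$, where $e$ is the sum of $\alpha_i+\gamma_i+1$ over the actual poles.
\end{lemma}

\begin{proof}
The lower bound on the dimension is obtained as in Lemma \ref{reg}. Once the image curve is given, only $A$ and the marked points that are not poles can vary, and $A$ has $c$ parameters. This gives the second assertion. Note that $e+g-1-2c>g$.

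At a general point, the tangent space to the family of images embeds in $H^0(\mathcal L)$ by means of $\dot x\,dy-\dot y\,dx$; see \cite{AC} or \cite[\S2.1]{Ty}. Here $\mathcal L$ is the line bundle $\CO(D_1-A)\,dy+\CO(D_2-A)\,dx$. Thus $h^0(\mathcal L)>g$, and so $H^1(\mathcal L)=0$. The dual of $H^1(\mathcal L)$ is the space of pairs in the definition of regularity. Hence the point is regular, and the argument of Lemma \ref{reg} gives the dimension.
\end{proof}

If $(x,y)$ is an immersion off the poles, then $\deg\mathcal L=2g-2+e-c$. So an immersion with more than $c$ poles is regular.

\subsubsection{Patching.}

Let $R=\KK[[t]]$. Let $\Lambda$ be a noetherian flat $R$-algebra, complete with respect to an ideal $J\ni t$, with $\Lambda/J$ of finite type over $\KK$. Fix an $R$-homomorphism $o:\Lambda\to R$ with $o(J)=tR$. Write $O$ for the $J$-adic completion of $\Lambda((z))$.

Formal patching \cite{BL,HS} assembles a projective nodal curve over $\Lambda$ from three kinds of pieces:
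\begin{itemize}
\item \emph{affine pieces}, the $J$-adic completions of projective nodal curves with sections removed, at least one section from each component of each fiber;
\item \emph{discs} $\Lambda[[z]]$;
\item \emph{necks} $\Lambda[[z,\zeta]]/(z\zeta-\epsilon)$, with \emph{parameter} $\epsilon\in J$.
\end{itemize}
Each puncture of an affine piece is glued to a disc, or to one side of a neck, along a copy of $O$. We call this copy an \emph{overlap}.

Suppose that every piece carries meromorphic functions $u,v$ and invertible fractional ideals $\CI_1$ and $\CI_2$, with $\CI_2\subset\CO$. Suppose that on every overlap:
\begin{itemize}
\item both restrictions of $\CI_i$ equal $\lambda_iO$, for some $\lambda_i\in R[1/t]^\times$;
\item $\lambda_2u\in\lambda_1O$ and $v\in\Lambda[1/t]^\times O^\times$;
\item the two restrictions of $u$ differ by an element of $J\lambda_1O$, the ratio of the two restrictions of $v$ lies in $1+J\lambda_2O$, and the restrictions agree at $o$.
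\end{itemize}
Trivialize $\CI_i$ on the overlap by $\lambda_i$. Let $\bar u$ be the reduction of $\lambda_2u/\lambda_1$, and let $\bar v$ be the reduction of the unit part of $v$. An \emph{obstruction} on a closed fiber is a pair $\omega_i\in H^0(\omega\otimes\CI_i^{-1})$ that satisfies, on all overlaps,
\begin{equation}\label{rel}
\omega_1\,d\bar u+\omega_2\,d\bar v/\bar v=0.
\end{equation}

\begin{lemma}\label{glue}
Assume that there are no non-zero obstructions. Then $u$ and $v$ can be made to glue by changing $u$ by sections of $J\CI_1$, multiplying $v$ by sections of $1+J\CI_2$, and changing the gluing maps by $z\mapsto z+\xi$ with $\xi\in J\lambda_2O$. These changes can be taken trivial at $o$.

Assume only that every non-zero obstruction has $\operatorname{Res}(\omega_1/z)\ne0$ on one chosen overlap. Then the same holds, except that on this overlap the restrictions of $u$ differ by $\Phi\lambda_1/z$, for some $\Phi\in J\cap\ker o$.
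\end{lemma}

\begin{proof}
The discrepancies lie in the module $\mathcal E=\bigoplus(\lambda_1O\oplus\lambda_2O)$, summed over the overlaps. By flatness they lie in $J'\mathcal E$, where $J'=J\cap\ker o$.

Linearize the three kinds of changes. Modulo $J$, the first two have cokernel $H^1(\CI_1)\oplus H^1(\CI_2)$, a finite $\Lambda/J$-module. By Serre duality, the closed fibers of the cokernel of all three are dual to the spaces of obstructions. So the linearization is surjective modulo $J$. In the second case this holds after adding the generator $\lambda_1/z$.

Hence a discrepancy in $J'J^r\mathcal E$ can be removed modulo $J'J^{r+1}\mathcal E$ by a change with coefficients in $J'J^r$. The non-linear terms of this change also lie in $J'J^{r+1}\mathcal E$, because $\lambda_2\in R$. Now pass to the limit.
\end{proof}

\section{The Result}

\begin{theorem}\label{jets}
Fix a sufficient jet datum of length $c\ge1$. Assume that either
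\begin{itemize}
\item[(a)] $d\ge1000\nu c$, and in addition $k\ge1000c$ if $n=0$; or
\item[(b)] $k\ge1000\nu c$, and the jet datum is unramified.
\end{itemize}
Then $\CV_g$ is irreducible or empty for every $g$. The image in $\Sigma_n$ of its general member has no singularities other than nodes and the germs parameterized at the $a_j$.
\end{theorem}

\begin{proof}
We use two statements, proved below under the same hypotheses.

\begin{proposition}\label{contain}
If $g>0$, the closure of every component of $\CV_g$ contains an admissible point with $C$ singular.
\end{proposition}

\begin{proposition}\label{unique}
The theorem holds for $g=0$, and in case (a) $\CV_0\neq\emptyset$. Let $\delta$ be the number of nodes of a general member away from the given germs. Then for every $g\le\delta$ the monodromy is transitive on the $g$-element sets of these nodes.
\end{proposition}

Let $\CR_g\subset\CN_g$ consist of the general members of $\CV_0$ in which the preimages of $g$ of the $\delta$ nodes have been glued in pairs. It is irreducible or empty, and its points are regular. So it suffices to prove that the closure of each component $V$ of $\CV_g$ meets $\CR_g$. We do this by induction on $g$.

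Singular curves form a divisor in $\overline V$. By Proposition \ref{contain}, this divisor has a generically admissible component, of dimension $N_g-1$. Normalization maps this component quasi-finitely to some $\CV_{g'}(\tau)$ with $g'<g$. By Lemma \ref{dim}, $g'=g-1$, the type is the largest one, and the image is dense in $\CV_{g-1}$. Thus $\overline V$ contains a general member of $\CV_{g-1}$ with one pair of points glued.

Let this member tend to a point of $\CR_{g-1}$. The pair cannot tend to $A$, because the jets are sufficient and the $\delta$-invariant is upper semicontinuous. Away from $A$ the limit map is locally an embedding. So the pair tends to the preimage of one of the remaining nodes, and $\overline V$ meets $\CR_g$. The assertion about singularities follows by smoothing a point of $\CR_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $d\le1$ is clear, and the case $m=0$ is (T2). Assume $d\ge2$ and $m\ge1$, and choose $F_\infty$ away from the centers. Each component of $V^{irr}(X,\beta,g)$ has dimension at least $-K_X.\beta+g-1$. By (T1), its general member meets $L_\infty$, $F_\infty$ and the reducible fibers transversally, at smooth points of their reduced union.

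Consider a branch transversal to the exceptional locus. Let $e_1,\dots,e_r$ be its multiplicities at the successive centers, and put $\ell=2+\sum e_i$. Lifting a parameterization through the $i$-th blow-up loses $e_i$ orders of precision. So its image in $\Sigma_n$ modulo $z^\ell$ determines the branch on $X$ modulo $z^2$. These jets therefore form a sufficient jet datum, of length $c\le3m$. In case (b) it is unramified.

All the data obtained in this way are parameterized by one smooth irreducible variety $T$. It consists of the collections of high jets of branches as above, with $\beta.E$ branches through distinct points of each exceptional curve $E$. The non-empty spaces $\CV_g$ over points of $T$ are irreducible of dimension $N_g$. The count in Lemma \ref{reg} shows that their total space has dimension at least $\dim T+N_g$ everywhere. So the total space is irreducible. It dominates $V^{irr}(X,\beta,g)$.
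\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
(1) For $\PP^2$ and $\Sigma_n$ this is \cite{H,Ty}. Any other $X$ has a ruling with a section of self-intersection $-n\le0$. Contracting the fiber components that miss this section gives a morphism $\pi$ as in Theorem \ref{main}. Condition (a) holds for all ample classes close to the ray of $\pi^*(L_0+F)$. In this case $\delta=p_a(\beta)$, and smoothing $\CR_g$ gives curves of every genus $g\le\delta$.

(2) We have $\max(d,k)\ge3000\nu m$. Apply (a) or (b), after exchanging the rulings if $n=0$ and $d>k$.
\end{proof}

\subsection{Proof of Proposition \ref{contain}}

Put $M=410\nu c$. The main work is in the following lemma.

\begin{lemma}\label{key}
Let $W$ be a component of some $\CV_g(\tau)$, let $u\in\{x,y\}$, and let $\Pi$ be a set of at least $M$ poles of $u$. Then $\overline W$ contains an admissible point at which either $C$ is singular, or $u$ has a pole of smaller order at some point of $\Pi$.
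\end{lemma}

We first deduce the proposition. Suppose that it fails for a component $V$, and let $W\subset\overline V$ be as in the lemma. Then the second alternative holds. The vanishing of the leading coefficient of $u$ at that pole defines a divisor in $\overline W$. By Lemma \ref{dim}, $\overline W$ contains a whole component of the stratum in which this one order is lowered by one. So we can apply the lemma repeatedly.

In case (a) with $n\ge1$, we remove poles of $x$ until $M-1$ are left. At the other points $p_i$ we then lower the poles of $y$, until only $M-1$ of these points are poles. Since $d\ge2M+c$, at least $c$ of the $p_i$ are now poles of neither function. In case (a) with $n=0$, we free $c$ of the $p_i$ and $c$ of the $q_i$ in the same way. In case (b) we free $c$ of the $q_i$.

Take a general, hence regular, point of the resulting stratum. Keep $(C,A,x,y)$ fixed, and move each set of $c$ free points to the divisor $A$. All the points of $\CN_g$ that we pass through are regular, so we stay in $\overline V$.

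Let $P'$ and $Q'$ be the remaining marked points. Consider the locus $\mathcal Y\subset\CN_g$ where each set of free points equals $A$, and the poles of $x$ and $y$ are bounded by $P'$ and $nP'+Q'$. By Lemma \ref{reg}, $\overline V$ contains the components of $\mathcal Y$ through our point.

In case (a) the jet conditions hold automatically on $\mathcal Y$. In case (b) those on $y$ do, and those on $x$ only amount to a choice of points in finitely many fixed fibers. So such a component dominates a Severi variety of genus $g$ on $\Sigma_n$, by Lemma \ref{dim} with $c=0$ and by (T1).

By (T2), this Severi variety contains general curves of genus $g-1$. They are transversal to $L_\infty$ and to the fixed fibers. Hence $\overline V$ contains a point of $\mathcal Y$ at which $C$ has one node, and $(x,y)$ is an immersion with transversal branches at the node. This point is regular. By Lemma \ref{reg} we can move the free points off $A$ while keeping the node. The result is an admissible point of $\overline V$ with $C$ singular, a contradiction.\qed

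\begin{proof}[Proof of Lemma \ref{key}]
Forget the points of $P+Q$ that are not poles; they can be put back in general position at the end. Let $v$ be the other coordinate minus a general constant. We may assume that the zeros of $v$ are simple and distinct from the marked points, and we mark them too. Let $d_u,d_v$ be the degrees of $u,v$. Let $r_u$ be the number of poles of $u$, and $r_0$ the number of other poles of $v$. The poles of $u$ have order at most $\nu$.

\medskip\noindent\emph{Step 1: A stretched curve.}
By Lemma \ref{dim}, a general member of $W$ passes through
$$N=d_u+d_v+r_u+r_0+g-1-2c$$
general points. Choose these points over $\KK((t))$, with distinct $u$-coordinates in $\KK$ and with $v$-coordinates of distinct valuations. After a base change we get a member $C$ over $R[1/t]$, together with a stable model over $R$ of the marked map $u:C\to\PP^1$. Since $C$ is general in $W$, any irreducible family that contains $C$ and has pole orders at most $\tau$ stays in $\overline W$.

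We use the following terms for the special fiber.
\begin{itemize}
\item A \emph{sheet} is the normalization of a component on which the reduction $\bar u$ of $u$ is not constant. Its \emph{height} is the valuation of $v$ along it. Let $h$ be the number of distinct heights.
\item A \emph{block} is a connected component of the curve obtained by gluing the sheets to $\bar u^{-1}(\infty)$ only. Each block contains a pole of $u$. Let $r\le r_u$ be the number of blocks.
\item A \emph{cluster} $\Psi$ is a connected component of a fiber $\bar u^{-1}(a)$ with $a\ne\infty$. It is \emph{active} if the valuation of $v$ is not constant on the points of $C$ that specialize to $\Psi$.
\end{itemize}
Let $\br\Psi$ be the number of points of sheets that map to $\Psi$. Let $\rho(\Psi)$ be $\br\Psi-1$ plus the number of zeros and poles of $v$ on $\Psi$. The genus formula gives
$$\sum_Bp_a(B)+\sum_\Psi\bigl(p_a(\Psi)+\rho(\Psi)\bigr)\le g-1+r+d_v+r_0,$$
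where $B$ runs over the blocks.

An active cluster has $\rho\ge1$ by the maximum principle, and it receives at most one of the $N$ points. On an inactive cluster the valuation of $v$ is the height of a sheet. So the inactive clusters receive at most $h$ of the points, and there are at least $N-h$ active ones. Put $\rho'=\rho-1$ for active clusters and $\rho'=\rho$ for the others. Then
\begin{equation}\label{slack}
(d_u-h)+(r_u-r)+\sum p_a(B)+\sum p_a(\Psi)+\sum\rho'(\Psi)\le2c,
\end{equation}
and every term is non-negative.

An \emph{elevator} is a cluster consisting of a single node, which joins sheets of different heights at points where $\bar u$ is unramified. The function $\bar v$ has a pole at its higher end and a zero of the same order at its lower end. This order is the \emph{weight}. Any other cluster that contains a node is \emph{exceptional}. We claim that
\begin{equation}\label{exc}
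\sum_{\Psi\text{ exceptional}}\br\Psi\le10c .
\end{equation}
If $\rho'>0$, then $\br\Psi\le3\rho'$. Otherwise $\br\Psi\le2$, and by stability $\Psi$ has positive genus, or contains some $a_j$, or is a node with a ramified branch. The sheets have at most $2\sum p_a(B)+2(d_u-h)$ ramification points. So \eqref{exc} follows from \eqref{slack}.

Call a block \emph{ordinary} if it has $p_a=0$ and one pole of $u$, and if each of its sheets has degree one, shares its height with no other sheet, and meets neither $A$ nor an exceptional cluster. The number of other blocks is at most
$$\sum p_a(B)+(r_u-r)+2(d_u-h)+c+10c\le15c,$$
and they contain at most $17c$ poles of $u$.

\medskip\noindent\emph{Step 2: Choosing a block.}
Make a base change and pass to the regular model, so that every node is replaced by a non-empty chain of rational curves. For a component $C_i$, let $D(i)$ be $2g(C_i)-2+\deg A|_{C_i}$ plus the number of nodes on $C_i$. If $C_i$ is a sheet, we do not count the ends of elevators. For an integer function $\varphi$ on the set of components put
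$$D_\varphi(i)=D(i)+\sum_{j\sim i}(\varphi_j-\varphi_i),$$
where the sum runs over the nodes of $C_i$.

Let $Z$ be a set of components. Let $\kappa(Z)$ be the number of connected components of its union after the elevator chains are deleted. Divide the nodes joining $Z$ to its complement into the set $\partial_1Z$ of those that belong to elevators, and the set $\partial_0Z$ of the others. Deleting all elevators leaves total genus at most $12c$, by \eqref{slack} and \eqref{exc}. Hence
\begin{equation}\label{sumD}
\sum_{i\in Z}D(i)\le25c-2\kappa(Z)+|\partial_0Z|.
\end{equation}
In particular $\sum_iD(i)<0$, since there are at least $M-17c$ ordinary blocks.

Start with $\varphi=0$. Say that a non-empty set $Y$ \emph{can fire} if, for each $i\in Y$, the number of nodes joining $C_i$ to the complement of $Y$ is at most $D_\varphi(i)$. As long as some set can fire, add its indicator function to $\varphi$.

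A component that has fired keeps $D_\varphi\ge0$ from then on. On the other components $D_\varphi$ only increases. The sum of the $D_\varphi(i)$ is constant and negative. So $D_\varphi$ stays bounded, and some component never fires. By connectedness $\varphi$ stays bounded, and the process stops. From now on no set can fire. Summing $D_\varphi\ge0$ over $Z=\{\varphi>0\}$ and using \eqref{sumD}, we get
\begin{equation}\label{flux}
2\kappa(Z)+\sum_{\partial_0Z}(\varphi-1)+\sum_{\partial_1Z}\varphi\le25c,
\end{equation}
where $\varphi$ is evaluated on the side of $Z$.

An elevator is \emph{free} if $\varphi$ vanishes on its chain and on its two sheets. Contract the chains of the free elevators; still no set can fire. An ordinary block, and each of its sheets, is \emph{quiet} if $\varphi$ vanishes on the block and all its elevators are free. By \eqref{flux}, at most $25c$ ordinary blocks are not quiet. So the non-quiet blocks contain at most $42c$ poles of $u$, and their sheets have total degree at most $42\nu c$.

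On a sheet $S$ with $\varphi=0$ define the divisor
$$\fm_S=A|_S+\sum(1+\varphi_j)\,[S\cap C_j],$$
summed over the nodes of $S$ that are not free elevators. On a quiet sheet $\deg\fm_S\le1$. By \eqref{exc} and \eqref{flux}, the sum of $\deg\fm_S$ over the other sheets with $\varphi=0$ is at most
$$c+2(10c+42\nu c)+50c\le155\nu c .$$
For these other sheets put $r_S=2g(S)+2\deg\fm_S+1$. Then $\sum r_S\le356\nu c$.

If at least $r_S$ elevators join $S$ to quiet sheets, we call $S$ \emph{rich} and \emph{reserve} $r_S$ of them. Otherwise we reserve all of them. At least $M-42c-356\nu c\ge12\nu c$ quiet blocks have their pole in $\Pi$ and meet no reserved elevator. Fix one such block $B$, with pole $p$. Every elevator of $B$ leads to a quiet or a rich sheet.

\medskip\noindent\emph{Step 3: Moving elevators.}
Present the model by patching, with an affine piece for each component, a disc for each marked point, and a neck for each node. Put
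$$\CI_2=\CO\Bigl(-A-\sum\varphi_iC_i\Bigr),\qquad\CI_1=\CI_2\otimes u^*\CO(\infty).$$
The changes made in Lemma \ref{glue} then preserve the jets and the pole orders. We state two claims and prove them at the end of this subsection.

\begin{claim}\label{van}
Change the special fiber by moving free elevators, or by re-attaching elevators of $B$ to quiet or rich sheets. In addition, allow one of the following:
\begin{itemize}
\item insert, between $B$ and its neighbors, a curve $\Theta$ on whose components $\bar u$ is constant and $\bar v$ is not;
\item replace $\CI_1$ by $\CI_1(-p)$, and possibly make $\bar u$ constant on each sheet of $B$. In the latter case let $\Theta$ be the union of these sheets, glued along the elevators between them.
\end{itemize}
If $\Theta$ is absent or is a forest of rational curves, there are no non-zero obstructions. If $\Theta$ is inserted, the obstructions are the pairs $(\omega,0)$ with $\omega\in H^0(\omega_\Theta)$.
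\end{claim}

\begin{claim}\label{comp}
Let the ends of the elevators of $B$ move on their sheets, over a smooth irreducible curve $T$ with two chosen points $1$ and $0$. Suppose that at $1$ they are in the given position, and that at $0$ they avoid all other special points. Then, after replacing $T$ by an affine open subset of a finite cover containing lifts of $1$ and $0$, one can move the reserved elevators without collisions so that the following holds.

For every sheet $S$ with $\varphi=0$ there is a rational function $f_S$ on $S\times T$ such that $f_S=1$ over $1$, $f_S\equiv1\bmod\fm_S$, and the divisor of $f_S\bar v$ is the moved divisor of $\bar v$.
\end{claim}

Such a motion, if it is compatible with $\bar u$ and has no collisions, gives patching data over $\Lambda=\CO(T)[[t]]$, with $J=(t)$ and with $o$ the point $1$. The construction is as follows.

On a sheet with $\varphi=0$, take lifts of $\bar u$ and $f_S\bar v$ that agree with the old functions at $o$, and keep the old constant factor of $v$. At a free elevator of weight $w$, choose coordinates at the two ends such that $v=bz^w$ and $v=b'\zeta^{-w}$, after a finite cover of $T$. Insert the neck with $\epsilon^w=b'/b$, and lift $\bar u$ to it.

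Keep all other pieces. On a disc or neck attached to $S$, multiply $v$ by the expansion of $f_S$ in the coordinate $z$ along $S$. On the far side of such a neck $z=\epsilon/\zeta$, so there $f_S-1$ is divisible by $\epsilon^{1+\varphi_j}$ and lies in $J\CI_2$. Thus the data are as required in Lemma \ref{glue}.

\medskip\noindent\emph{Step 4: Losing a pole.}
Consider the graph whose vertices are the sheets and whose edges are the elevators of $B$. In this step we assume that it has no cycle with at most one vertex outside $B$. Then the sheets of $B$ span a forest, and no other sheet is joined twice to the same tree.

For each tree choose a general constant $a$, and on its sheets replace $u$ by $su+(1-s)a$. Use the same formula on the adjacent discs and on the adjacent necks over $\infty$. On the rest of $B$ replace $u$ by $su$. The discrepancy $(1-s)a$ lies in $J\CI_1$, because $u$ has negative valuation over $\infty$.

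Keep the ends of elevators on $B$ fixed, and move the other ends so that the values of $\bar u$ match. This defines a motion over a finite cover $T$ of the $s$-line. By our assumption there are no collisions at $s=0$. Replace $\CI_1$ by $\CI_1(-p)$, and apply Step 3, Claim \ref{van} and Lemma \ref{glue}. At $s=0$ we get a point of $\overline W$ with $C$ smooth. The order of $u$ at $p$ has dropped, and the other orders are unchanged.

It remains to check that $(u,v)$ is still birational. The sheets outside $B$ persist, and any new sheets have total degree less than $\nu$. So some quiet sheet still shares its height with no other sheet. Let $K$ be the field of definition. The valuation of this sheet is the only extension to $K(C)$ of its restriction to $K(u,v)$, and it has local degree one. Hence $K(C)=K(u,v)$, and the point is admissible.

\medskip\noindent\emph{Step 5: Shortening a cycle.}
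Now assume that there is a cycle with at most one vertex outside $B$. Its vertices have distinct heights. Let $S_0$ be the highest one. The two edges of the cycle at $S_0$ lead to sheets $S_1,S_2$ and have weights $w_1,w_2$. Put $w_0=w_1+w_2$.

Each of these two elevators has an end on a sheet of degree one, so its positions form an irreducible curve. We can therefore move them, over a curve $T$, so that at $0$ their ends on $S_0$ collide at a general point. If $S_1=S_2$, we make the other two ends collide as well. Apply Claim \ref{comp}.

In the construction of Step 3, use as affine pieces the families in which the colliding points are separated on a new rational component over $0$. Let $\mu\in\CO(T)$ vanish only at $0$, with $\mu(1)=1$. The parameters of the two necks are now multiplied by functions with a pole at $0$. So we take $\Lambda=\CO(T)[[s]]$, $J=(s)$ and $t=s\mu^l$, with $l$ large enough that these parameters lie in $J$.

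Suppose first that $S_1\ne S_2$. Then $\Theta$ is one rational curve $G$, and Lemma \ref{glue} applies. Take a general arc through the point $(0,\,s=0)$. It gives a new general member of $W$, over a ring that we again call $R$. In its special fiber $G$ is joined to $S_0,S_1,S_2$ by necks of weights $w_i$ and parameters $\epsilon_i$. We keep the pull-backs of the ideals $\CI_i$.

Let $S_1$ be higher than $S_2$. Put $w=w_0w_1w_2$, and write $\epsilon_i=\sigma_i^{w/w_i}$ after a base change. Over
$$\Lambda=R[[s_0,s_1]]/(s_0s_1-\sigma_0\sigma_1),\qquad o(s_i)=\sigma_i,$$
multiply $v$ on $G$ by $(s_1/\sigma_1)^w$, and replace the three parameters by
$$s_0^{w/w_0},\qquad s_1^{w/w_1},\qquad(s_1\sigma_2/\sigma_1)^{w/w_2}.$$
Here $\sigma_2/\sigma_1\in tR$, because $S_1$ is higher than $S_2$. The function $v$ still glues. Apply Lemma \ref{glue} with $J$ the maximal ideal, and localize at the prime $(s_0,t)$.

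In the new special fiber exactly one node has been smoothed, namely the one between $G$ and $S_1$. So the edges $S_0S_1$ and $S_0S_2$ are replaced by elevators $S_0S_1$ and $S_1S_2$. The heights are unchanged, and so are the quiet and rich sheets. The cycle is now shorter. Repeating this, we reach the case $S_1=S_2$.

\medskip\noindent\emph{Step 6: Acquiring a node.}
Let $S_1=S_2$. Over $0$ the curve $\Theta$ now consists of two rational curves meeting in two nodes. It is attached to $S_0$ at a point $p_+$ and to $S_1$ at a point $p_-$. We begin by showing that this special fiber occurs for a general member of $W$.

Use the patching data of Step 5. By Claim \ref{van} there are no obstructions away from $0$, and over $0$ they form a line. So the second part of Lemma \ref{glue} applies, at a puncture lying on $\Theta$. Choose this puncture away from the nodes, by adding an extra disc. We get a function $\Phi\in J$, and we need one more parameter in order to solve $\Phi=0$.

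To obtain it, let the lower end of one of the two elevators move independently. The differences of the values of $\bar u$ at the two upper ends and at the two lower ends become independent functions $\mu_+$ and $\mu_-$. We treat the lower end as follows. On the sheet of $B$ among $S_0,S_1$, we may displace that end by an element $\eta\in J$, measured in the coordinate of the new rational component. This does not change anything modulo $J$. (If $S_1$ is not in $B$, exchange the roles of the two ends.)

Adjoin $\eta$ as a formal variable, with $o(\eta)=0$. Choose $\mu$ to be the smoothing parameter of the node on the corresponding side of $\Theta$, and take $t=s\mu^l$ with $l$ so large that all neck parameters lie in $s\mu\Lambda$. The patching data can then be chosen with all discrepancies in $\mu(s,\eta)$. Indeed, the displacement changes the value of $u$ at that end by a unit times $\mu\eta$. It changes $v$ by an explicit rational factor on a quiet sheet, which we include in the data. The ideal $\mu(s,\eta)$ still maps onto $tR$ under $o$, so the lifts can be matched at $o$.

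The iteration in Lemma \ref{glue} now gives $\Phi=\mu\Phi'$ with $\Phi'\in(s,\eta)$. We may use $\mu\eta$ as one of the unknowns in this iteration. Over $0$, its linear effect is a constant discrepancy of $u$ at an inner node of $\Theta$, and a generator of $\omega_\Theta$ has non-zero residue there. So this unknown makes the linearization surjective, and we can solve with $\Phi=0$ and $\eta\in(s)$. As in Step 5, a general arc now gives a general member of $W$ whose special fiber contains $\Theta$.

Write the two necks at $p_\pm$ as $z_\pm\zeta_\pm=\epsilon_\pm$, with $z_\pm$ along $\Theta$ and $v=b_\pm\zeta_\pm^{\mp w_0}$. Cap off the part of the model lying over $\Theta\setminus\{p_\pm\}$ with the discs $R[[z_\pm]]$. We obtain a two-pointed curve of genus one over $R$. On its generic fiber $v$ has divisor $w_0(p_+-p_-)$. Thus $p_+-p_-$ has finite order $w'\ge2$.

The modular curve $X_1(w')$ is irreducible, and it has a cusp at which the curve is an irreducible nodal cubic \cite{DR}. So our curve is pulled back from a family of stable two-pointed curves over a smooth irreducible affine curve $T$, with the following properties. The family has exactly one reducible fiber, namely $\Theta$, and it has an irreducible singular fiber. After a finite cover of $T$, it carries a function $v_T$ with divisor $w_0(p_+-p_-)$ on the irreducible fibers, and coordinates $z_\pm$ with
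$$v_T=z_-^{-w_0},\qquad v_T=(\mu z_+)^{w_0}.$$
Here $\mu\in\CO(T)$ vanishes only at the reducible fiber. We rescale the old coordinates to agree with these.

Put
$$\Lambda=\CO(T)[[t,s_+,s_-]]\big/\bigl(s_+s_-\mu-\epsilon_+\epsilon_-o(\mu)\bigr),\qquad J=(t,s_+,s_-).$$
The map $o$ is given by the classifying map $\CO(T)\to R$ and by $o(s_\pm)=\epsilon_\pm$. Insert the family over $T$ as one affine piece, with neck parameters $s_\pm$ and with $v=b_-s_-^{w_0}v_T$. Then $v$ glues. On this piece let $u$ be any lift of the constant $\bar u$ that agrees with the old function at $o$.

Apply the second part of Lemma \ref{glue} at $p_-$. Cap off the new affine piece as above, and apply the residue theorem to $u$ times a generator of the dualizing sheaf. On the two necks $\zeta_\pm=s_\pm/z_\pm$. The coefficient of $\zeta_\pm$ in $u$ is a unit, because $\bar u$ is unramified there. Hence
$$\Phi=\theta_+s_++\theta_-s_-,\qquad\theta_\pm\in\Lambda^\times .$$
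By Weierstrass preparation, $\Lambda/(\Phi)$ is finite and free over $\CO(T)[[s_+]]$. So a component of its spectrum through $o$ maps onto $\operatorname{Spec}\CO(T)[[s_+]]$.

This component contains a point over the irreducible singular fiber at which $s_+\neq0$, and hence $t\ne0$. At this point $C$ is integral with exactly one node, and it lies in $\overline W$. It is admissible by the argument at the end of Step 4. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim \ref{van}]
At an end of an elevator $d\bar v/\bar v$ has a simple pole. Suppose $d\bar u\neq0$ there. Then \eqref{rel} shows that $\omega_2$, as a section of $\omega\otimes\CI_2^{-1}$, vanishes at that end. It vanishes to second order if $\omega_1$ vanishes there. On a component where $\bar u$ is constant and $\bar v$ is not, $\omega_2=0$.

It follows that $\omega_2$ restricts on each quiet block to a section of the dualizing sheaf of the block, so it is zero there. Then $\omega_1=0$ on the quiet sheets where $\bar u$ is not constant. On a rich sheet, $\omega_2$ is a section of $\omega_S(\fm_S)$ that vanishes at $r_S$ points. So both forms vanish on the rich sheets.

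Therefore $\omega_1$ restricts to a section of $\omega_\Theta$. If $\Theta$ is inserted, we subtract the obstruction given by this section. We may thus assume that $\omega_1$ vanishes on $\Theta$. The part of a quiet block over $\infty$ is a rational tree on which $\omega_1$ has at most one simple pole, so $\omega_1$ vanishes there too.

Let $Y$ be the set of components on which the pair is not zero. We have shown that $Y$ avoids everything we changed. Let $i\in Y$. If $C_i$ is not a sheet, one of the two forms is a non-zero section of a line bundle of degree $D_\varphi(i)$. It vanishes at the nodes leading out of $Y$. If $C_i$ is a sheet, the same holds for $\omega_2$, once we remove one zero at each end of an elevator. So $Y$ can fire unless it is empty. By Step 2 it is empty.
\end{proof}

\begin{proof}[Proof of Claim \ref{comp}]
There is no condition on a quiet sheet, since it is rational and $\deg\fm_S\le1$. Let $G$ be the product of the generalized Jacobians $J(S,\fm_S)$ of the rich sheets. We need the displacement of the divisor of $\bar v$ to vanish in $G$.

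Since $r_S>\deg\omega_S(\fm_S)$, we can choose $\dim J(S,\fm_S)$ reserved ends on $S$ that impose independent conditions on $H^0(\omega_S(\fm_S))$. Let $\sigma'$ be the collection of these ends, over all rich sheets. Let $\sigma''$ be the collection of the other reserved ends on the rich sheets. Each $S$ carries more than $\dim J(S,\fm_S)$ points of $\sigma''$. The condition reads
$$\psi'(\sigma')=-\psi''(\sigma'')-\psi(s),\qquad s\in T,$$
where $\psi,\psi',\psi''$ are Abel maps weighted by the orders of $\bar v$. The map $\psi'$ is \'etale at the initial position. So the component of the solution set through the initial point dominates the space of pairs $(s,\sigma'')$.

There is a dense open set $G^\circ\subset G$ over which $\psi'$ is finite, and over which the points of $\sigma'$ have distinct $\bar u$-values outside any prescribed finite set. Our component is finite, hence surjective, over the locus where the right-hand side lies in $G^\circ$. This locus contains $(0,\sigma'')$ for general $\sigma''$, because $\psi''$ is dominant.

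The map $\psi''$ remains dominant when any one point of $\sigma''$ is fixed. So for general $\sigma''$ the $\bar u$-values of $\sigma'$ and $\sigma''$ are all distinct. We have found a solution over $0$ in which the reserved elevators collide with nothing. Join it to the initial solution by an irreducible curve.
\end{proof}

\subsection{Proof of Proposition \ref{unique}}

Here $C=\PP^1$. For $0\le r\le6$, let $\mathcal H_r$ parameterize $(A,P,x)$, with $x$ of degree $d$, together with $r$ pairs of points $(s_i,s_i')$ such that $x(s_i)=x(s_i')$. All these points are required to be distinct. We claim that $\mathcal H_r$ is irreducible or empty.

In case (a) the conditions on $x$ are independent linear conditions, since $d\ge c+12$. So $\mathcal H_r$ is a dense open subset of an affine bundle over the irreducible space of marked points and coordinate jets.

In case (b), $\mathcal H_r$ is quasi-finite over the space of functions $x$ and values $x(s_i)$. Counting equations shows that each component dominates this space. So it suffices to show that the monodromy of rational functions of degree $d$, acting on any finite set of fibers, is the full product of symmetric groups. On one fiber it is the symmetric group, since any $d$ points form a fiber. Consider a function with one simple ramification point in this fiber and none in the others. It gives a transposition that acts trivially on the other fibers. The claim follows.

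Now fix a point of $\mathcal H_r$ and a divisor $Q$. Since $nd+k\ge c+12$, the functions $y$ with the given jets can be prescribed arbitrarily on any subscheme of length at most $12$ disjoint from $A$. This has two consequences.

First, let $Q$ and $y$ be general. Then the map to $\Sigma_n$ is an immersion off $A$, since $x$ has finitely many ramification points. It has no triple points or tangent branches off $A$, since each imposes two conditions on a one-parameter family of fibers. No further branch passes through the given germs, and there are no double points on $F_\infty\cup L_\infty$.

Second, the functions $y$ with $y(s_i)=y(s_i')$ for all $i$ form an affine bundle over the space of pairs consisting of a point of $\mathcal H_r$ and a divisor $Q$. For $r=0$ this shows that $\CV_0$ is irreducible. For $r=\min(6,\delta)$ it shows that the monodromy is $r$-transitive on the nodes. A $6$-transitive permutation group contains the alternating group, by the classification of finite simple groups \cite{Ca}. So the monodromy is transitive on subsets of each size.\qed

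\section{Reducible Severi varieties on rational surfaces}\label{ex}

The examples in this section come from the fact that a branched cover of the line is not determined by its branch points.

\begin{proposition}
(1) For every $g\ge0$ there are smooth rational surfaces $X$ and ample classes $\beta$ such that $V^{irr}(X,\beta,g)$ has arbitrarily many components. The classes can be chosen to satisfy the inequality in Theorem \ref{main}(b).

(2) For all large $D$ there is a blow-up of the plane and a class $DH-\sum m_iE_i$ with $\sum m_i=D+5$, whose Severi variety of rational curves is reducible.
\end{proposition}

\begin{proof}
(1) Let $d\ge4$, and choose $2g+2d-2$ fibers of $\Sigma_1$. On each of them blow up a point off $L_\infty$, and then the node of the resulting fiber. The new fibers have the form $F'+E'+2E''$. Let $\beta$ be the pull-back of $dL_0+kF$, with multiplicities $2$ and $1$ at the two centers on each fiber. Then $\beta.E'=\beta.E''=1$ and $\beta.F'=d-3$. So $\beta$ is ample for $k\gg0$.

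An integral curve in $|\beta|$ meets every $E''$, so its normalization is ramified over each of the chosen points of $\PP^1$. If it has genus $g$, the Hurwitz formula shows that it is a simple cover with exactly these branch points. There are finitely many such covers, and their number is unbounded as $d$ grows. The cover is locally constant on the locus of nodal curves of genus $g$.

For $k\gg0$ every such cover $(C,x)$ occurs. Take a general $Q$ and a general $y\in H^0(\CO(P+Q))$, subject to the following condition on each chosen fiber: the ramification point and one other point map to the center. The resulting curve on $X$ is nodal, as in the proof of Proposition \ref{unique}, and has class $\beta$. So each cover gives at least one component.

(2) Repeat the construction with $g=0$, $d=3$, and multiplicity $1$ at each of the eight centers. There are four simple triple covers with four given branch points, so there are at least four components. Now contract $L_\infty$. The curves become plane curves of degree $D=k+3$, with one multiplicity $k$ and eight multiplicities $1$.
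\end{proof}

Blowing up one more general point, with multiplicity zero, puts example (2) in the setting of Theorem \ref{main}(a), with $n=1$, $d=D$, $k=0$ and $m=d+5$. So the bound in that theorem has the best possible order in $d$.

\end{document}
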